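\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\otimes}
\newcommand{\db}[1]{\{\!\{#1\}\!\}}
\newcommand{\fb}[1]{[\![#1]\!]}
\newcommand{\hT}{\widehat T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\title{Pre-Calabi-Yau algebras are Hamiltonian reductions of double Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

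\begin{abstract}
We prove that all 2-pre-Calabi-Yau structures on a unital associative algebra $A$, with no condition on the higher multiplications, are classified by strict double Poisson algebras with a moment map. These are formal thickenings of $A$, given by explicit formulas, and $A$ is their Hamiltonian reduction. The correspondence of Iyudu, Kontsevich and Vlassopoulos is the case of a split thickening. The thickening cannot be avoided, even for a free algebra and up to gauge equivalence. Nondegenerate structures correspond to smooth symplectic thickenings. A version with homotopy brackets holds for differential graded algebras in every dimension.
\end{abstract}

\section{Introduction}

A pre-Calabi-Yau structure on an associative algebra $A$ is a cyclically invariant $A_\infty$-structure $m=m_2+m_3+\cdots$ on $A\oplus A^*$ which extends the multiplication of $A$. Except in Section~\ref{graded}, we place $A$ in degree $0$ and $A^*$ in degree $1$, so the structures have dimension $2$. Iyudu, Kontsevich and Vlassopoulos \cite{IKV} compared them with the double Poisson brackets of Van den Bergh \cite{VdB} through the formula
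\begin{equation}\label{beta}
\langle g\oo f,\beta(b,a)\rangle=\langle m_3(a,f,b),g\rangle,\qquad a,b\in A,\quad f,g\in A^*.
\end{equation}
Call $m_3$ \emph{of type B} if it is nonzero only on alternating arguments. They show that $\beta$ is a double Poisson bracket when $m_3$ is of type B and $m_4=0$. For a general $m_3$ they assume the Leibniz rule for $\beta$ in addition to $m_4=0$ \cite[Section 5]{IKV}. They obtain a bijection between double Poisson brackets on $A$ and the structures $m=m_2+m_3$ with $m_3$ of type B. We call the latter \emph{structures of type B}.

We remove all these restrictions and keep both the bijection and the strict double Poisson axioms. For this the bracket has to be defined on a larger algebra. A \emph{Hamiltonian thickening} of $A$ is a complete filtered double Poisson algebra $B$ with a moment map $t$, that is
\[
\db{t,x}=x\oo1-1\oo x\qquad(x\in B),
\]
whose associated graded algebra is the free product $A*\K[t]$ (Definition~\ref{thick}). Thus $A$ is the quotient of $B$ by the closed ideal generated by $t$, which is the Hamiltonian reduction of $B$.

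The operations of $m$ are recorded by tensors $P_{pq}(b,a)\in A^{\oo p}\oo A^{\oo q}$, where for $p\geq1$, $q\geq 0$
\begin{multline}\label{Ppq}
(g_p\oo\cdots\oo g_1\oo f_q\oo\cdots\oo f_1)\bigl(P_{pq}(b,a)\bigr)\\
=\langle m_{p+q+1}(a,f_1,\dots,f_q,b,g_1,\dots,g_{p-1}),g_p\rangle .
\end{multline}
In particular $P_{10}(b,a)=ab$ and $P_{11}=\beta$. For a linear section $\sigma$ of $B\to A$ we write
\[
\sigma(a_1\oo\cdots\oo a_p)=\sigma(a_1)\,t\,\sigma(a_2)\,t\cdots t\,\sigma(a_p).
\]

\begin{theorem}\label{main}
Let $A$ be a unital associative algebra over a field.
\begin{enumerate}
\item Pre-Calabi-Yau structures $m=\sum_{i\geq2}m_i$ on $A$ are in one-to-one correspondence with isomorphism classes of pairs $(B,\sigma)$, where $B$ is a Hamiltonian thickening of $A$ and $\sigma:A\to B$ is a linear section. The correspondence is given by
\begin{equation}\label{formulas}
\sigma(a)\sigma(b)=\sum_{p\geq1}\sigma\bigl(P_{p0}(b,a)\bigr),\qquad
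\db{\sigma b,\sigma a}=\sum_{p,q\geq1}(\sigma\oo\sigma)\bigl(P_{pq}(b,a)\bigr).
\end{equation}
\item Forgetting $\sigma$ gives an equivalence from the groupoid of pre-Calabi-Yau structures on $A$ and gauge transformations to the groupoid of Hamiltonian thickenings of $A$.
\item A structure is gauge equivalent to one of type B if and only if its thickening $B\to A$ has a multiplicative section whose image is closed under the bracket.
\end{enumerate}
\end{theorem}

One might hope that a suitable gauge transformation always produces a double Poisson bracket on $A$ itself, at least when $A$ is smooth. This is false.

\begin{theorem}\label{counter}
The free algebra $\K\langle x,y,z\rangle$ has a pre-Calabi-Yau structure $m_2+m_3+m_4$ such that, for every gauge equivalent structure, the map $\beta$ of \eqref{beta} fails to be a double Poisson bracket.
\end{theorem}

We also show that a structure is nondegenerate exactly when its thickening is smooth and symplectic (Theorem~\ref{nondeg}). Hence, in characteristic zero, the 2-Calabi-Yau algebras are exactly the reductions of such thickenings. Finally, Theorem~\ref{dg} extends the classification up to gauge equivalence to semi-free dg algebras and all dimensions $d$, in characteristic zero. There we obtain homotopy double Poisson brackets, and we do not claim that they can be made strict.

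Earlier extensions of \cite{IKV} either restrict the pre-Calabi-Yau structure or weaken the double Poisson axioms. Fern\'andez and Herscovich treat graded and $P_\infty$-brackets \cite{FH1}, and construct a pre-Calabi-Yau structure from a double quasi-Poisson bracket \cite{FH2}. Leray and Vallette \cite{LV} identify curved pre-Calabi-Yau algebras with curved homotopy double Poisson gebras. Pridham \cite{Pr} identifies pre-Calabi-Yau structures with shifted double Poisson structures on a quotient prestack. Merkulov \cite{Me} obtains homotopy brackets from a double quasi-Poisson algebra by adjoining a generator of degree one. In Theorem~\ref{main} the pre-Calabi-Yau structure is arbitrary, and $B$ is an ungraded double Poisson algebra.

The closest precursors of our construction are the small complexes of Yeung \cite{Ye} and of Iyudu and Kontsevich \cite{IK}, for cofibrant and for smooth algebras. The label $\xi$ of \cite{IK} becomes our moment map, and Section~\ref{graded} is a reinterpretation of these complexes. Theorem~\ref{main} uses no resolution. For a general $A$ the thickening does not split even as an algebra, and its multiplication has to be built from $m$. The commutative model for the thickening is Sternberg's minimal coupling \cite{St}.

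The paper is organized as follows. Section~\ref{def} contains the definitions. In Section~\ref{MC} we rewrite the Maurer-Cartan equation as a single double Jacobi identity. Theorems~\ref{main} and~\ref{counter} are proved in Section~\ref{proofs}. Sections~\ref{CY} and~\ref{graded} treat nondegenerate and graded structures, and Section~\ref{rep} treats representation spaces.

\section{Pre-Calabi-Yau algebras and Hamiltonian thickenings}\label{def}

We work over a field $\K$, of any characteristic unless stated otherwise. We omit summation signs in tensors, and write $(u\oo v)^\circ=v\oo u$ and $\tau(u\oo v\oo w)=w\oo u\oo v$. The outer and inner bimodule structures on a tensor square are $a(u\oo v)b=au\oo vb$ and $a\star(u\oo v)\star b=ub\oo av$.

\begin{definition}[\cite{VdB}]
A \emph{double bracket} on an algebra $R$ is a bilinear map $\db{-,-}:R\times R\to R\oo R$ such that
\[
\db{a,b}=-\db{b,a}^\circ,\qquad \db{a,bc}=b\db{a,c}+\db{a,b}c .
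\]
Put $\db{a,u\oo v}_L=\db{a,u}\oo v$. The bracket is \emph{double Poisson} if
\[
\Jac(a,b,c):=\db{a,\db{b,c}}_L+\tau\db{b,\db{c,a}}_L+\tau^2\db{c,\db{a,b}}_L=0 .
\]
\end{definition}

The Jacobiator of a double bracket is a derivation in each argument \cite[Proposition 2.3.1]{VdB}. So it is enough to check its vanishing on generators.

For pre-Calabi-Yau structures we use the shifted grading of \cite{IKV}: $|a|'=-1$ for $a\in A$, $|f|'=0$ for $f\in A^*$, and every $m_n$ has degree one. The pairing is $\langle a,f\rangle=f(a)=-\langle f,a\rangle$. Put
\[
W(x_1,\dots,x_{n+1})=\langle m_n(x_1,\dots,x_n),x_{n+1}\rangle .
\]
For degree reasons, $W$ vanishes unless exactly two of its arguments lie in $A$.

\begin{definition}
A \emph{pre-Calabi-Yau structure} on an associative algebra $A$ is a family of operations $m_n$, $n\geq2$, of degree one on $A\oplus A^*$, with $m_2(a,b)=ab$ for $a,b\in A$, which satisfies two conditions.
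\begin{enumerate}
\item[(a)] Cyclic invariance: moving the first argument of $W$ to the end preserves $W$ if this argument lies in $A^*$, and changes the sign of $W$ if it lies in $A$.
\item[(b)] The Maurer-Cartan equation
\[
\sum(-1)^{|x_1|'+\dots+|x_{i-1}|'}\,m(x_1,\dots,x_{i-1},m(x_i,\dots,x_j),x_{j+1},\dots,x_n)=0 .
\]
\end{enumerate}
If $\dim A=\infty$, we require the operations to be higher Hochschild cochains, as in \cite{IKV,KTV1}. This means that for fixed $a,b\in A$ the form $W$ on $k$ elements of $A^*$ is given by a tensor in $A^{\oo k}$.
\end{definition}

No compatibility with the unit of $A$ is assumed. Let $\hT(A)=\prod_{p\geq0}A^{\oo p}$ be the completed tensor algebra of the vector space $A$. The degree zero cochains with at least two outputs are the maps $A\to\prod_{p\geq2}A^{\oo p}$, that is, the continuous derivations of $\hT(A)$ which increase length. In characteristic zero the gauge group is therefore the group of continuous automorphisms of $\hT(A)$ which induce the identity on the associated graded algebra. We call these automorphisms \emph{gauge transformations} in every characteristic. They act on pre-Calabi-Yau structures through Proposition~\ref{tensor} below.

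\begin{definition}\label{thick}
A \emph{Hamiltonian thickening} of a unital algebra $A$ consists of a unital algebra $B$ with a multiplicative filtration $B=J_0\supset J_1\supset\cdots$ such that $B=\varprojlim B/J_k$, an identification $B/J_1=A$, an element $t\in J_1$ and a double Poisson bracket $B\times B\to B\widehat\oo B$. We require the following.
\begin{enumerate}
\item[(a)] For every $k$ the map $A^{\oo(k+1)}\to J_k/J_{k+1}$, $a_0\oo\cdots\oo a_k\mapsto a_0ta_1\cdots ta_k$, is bijective.
\item[(b)] The bracket of $J_p$ and $J_q$ lies in filtration $p+q-1$ of the completed tensor product.
\item[(c)] $\db{t,x}=x\oo1-1\oo x$ for all $x\in B$.
\end{enumerate}
An isomorphism of thickenings preserves all these data and induces the identity on $A$.
\end{definition}

Condition (a) is a filtered form of Anick's strong freeness \cite{An}. It implies that $J_k$ is the closure of the $k$-th power of the ideal $(t)$, and that every linear section extends to a bijection
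\begin{equation}\label{sigma}
\sigma:\prod_{p\geq1}A^{\oo p}\longrightarrow B .
\end{equation}
By antisymmetry, (c) is equivalent to $\db{x,t}=x\oo1-1\oo x$.

\medskip
\noindent{\bf Example.} Take $\K\langle x,y\rangle$ with $\db{x,y}=1\oo1$, $\db{x,x}=\db{y,y}=0$ and $t=xy-yx$. The words in $x,y,t$ which do not contain $yx$ form a basis, and the rewriting rule $yx=xy-t$ never decreases the number of letters $t$. So the $(t)$-adic completion is a Hamiltonian thickening of the polynomial algebra $\K[x,y]$.

\section{The Maurer-Cartan equation as a double Jacobi identity}\label{MC}

We write the product of $\hT(A)$ with a dot, and brackets on $\hT(A)$ as $\fb{-,-}$. They take values in the completed tensor square. A word $F=f_1\dots f_p$ in elements of $A^*$ is evaluated on $\hT(A)$ in reverse order:
\[
F(a_1\cdot\ldots\cdot a_p)=f_1(a_p)\cdots f_p(a_1),
\]
and it vanishes on words of other lengths.

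The next proposition is the familiar view of the necklace bracket as a Schouten bracket. We prove it in order to fix the signs.

\begin{proposition}\label{tensor}
The formula $(G\oo F)\bigl(\fb{b,a}\bigr)=W(a,F,b,G)$ gives a bijection between pre-Calabi-Yau structures on $A$ and continuous double Poisson brackets on $\hT(A)$ such that, for $a,b\in A$,
\begin{equation}\label{linear}
\fb{b,a}=ab\oo1-1\oo ba+(\text{terms of total length at least }2).
\end{equation}
\end{proposition}

The components of $\fb{b,a}$ are the tensors $P_{pq}(b,a)$ of \eqref{Ppq}.

\begin{proof}
A cyclically invariant $W$ is determined by the values $W(a,F,b,G)$, and the only constraint on them is $W(a,F,b,G)=-W(b,G,a,F)$. This is the antisymmetry of $\fb{-,-}$ on generators. Such a map on generators extends uniquely to a continuous double bracket. The conditions $m_1=0$ and $m_2(a,b)=ab$ amount to \eqref{linear}.

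It remains to compare the Maurer-Cartan equation with the Jacobi identity on generators. Put
\[
T(a,F,b,G,c,H)=\sum_{G=G_1G_2,\ H=H_1H_2}W\bigl(m(H_2,a,F,b,G_1),G_2,c,H_1\bigr).
\]
Write $\fb{b,a}=U\oo V$. By the Leibniz rule, $\fb{c,U}$ is the sum of the terms $U_1\cdot\fb{c,x}\cdot U_2$ over the factorizations $U=U_1\cdot x\cdot U_2$ with $x\in A$. On evaluating $H\oo G$, the word $H_2$ is paired with $U_1$, the word $G_1$ with $U_2$, and $H_1\oo G_2$ with $\fb{c,x}$. Hence
\[
(H\oo G\oo F)\bigl(\fb{c,\fb{b,a}}_L\bigr)=T(a,F,b,G,c,H),
\]
and the value of $H\oo G\oo F$ on $\Jac(c,b,a)$ is
\begin{equation}\label{three}
T(a,F,b,G,c,H)+T(b,G,c,H,a,F)+T(c,H,a,F,b,G).
\end{equation}

Pair the left side of the Maurer-Cartan equation with one more argument. The resulting form is cyclically invariant up to sign, and it vanishes unless exactly three arguments lie in $A$. So it is enough to consider the inputs $(H,a,F,b,G)$, paired with $c$. The inner operation must contain $a$ or $b$, and there are three cases.

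If it contains both, we get $W(H_1,m(H_2,a,F,b,G_1),G_2,c)$. These terms sum to the first term of \eqref{three}.

If it contains only $a$, put $\varphi=m(H_2,a,F_1)\in A^*$ and $y=m(F_2,b,G,c,H_1)\in A$, where $F=F_1F_2$. We get
\[
W(H_1,\varphi,F_2,b,G,c)=\langle y,\varphi\rangle=-W(H_2,a,F_1,y)=W(y,H_2,a,F_1).
\]
These terms sum to the second term of \eqref{three}.

If it contains only $b$, the term carries the sign $(-1)^{|a|'}=-1$. With $\varphi=m(F_2,b,G_1)$ and $y=m(G_2,c,H,a,F_1)$ we get
\[
-W(H,a,F_1,\varphi,G_2,c)=\langle y,\varphi\rangle=-W(F_2,b,G_1,y)=W(y,F_2,b,G_1).
\]
These terms sum to the third term of \eqref{three}.
\end{proof}

The following lemma encodes all the axioms of a double Poisson algebra in one Jacobi identity. When $\db{-,-}=0$, it is the known description of linear double Poisson brackets by associative algebras; see for instance \cite{ORS}.

\begin{lemma}\label{key}
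Let $I$ be a vector space with a bilinear product $(x,y)\mapsto xy$ and a bilinear map $\db{-,-}:I\times I\to I\oo I$ such that $\db{x,y}=-\db{y,x}^\circ$. Define a bracket on the vector space $\K1\oplus I$ by $\fb{1,-}=\fb{-,1}=0$ and
\begin{equation}\label{split}
\fb{x,y}=yx\oo1-1\oo xy+\db{x,y}\qquad(x,y\in I).
\end{equation}
It satisfies the double Jacobi identity if and only if the product is associative and $\db{-,-}$ is a double Poisson bracket for it. The same holds for continuous operations and completed tensor products.
\end{lemma}

\begin{proof}
The Jacobiator vanishes if one of its arguments is $1$. Let $a,b,c\in I$ and $\db{b,c}=u\oo v$. Then
\begin{multline*}
\fb{a,\fb{b,c}}_L=(cb)a\oo1\oo1-1\oo a(cb)\oo1+\db{a,cb}\oo1\\
+ua\oo1\oo v-1\oo au\oo v+\db{a,\db{b,c}}_L .
\end{multline*}
Add the two cyclic images of this expression. The component in $\K\oo\K\oo\K$ is zero. The components in $I\oo\K\oo\K$, in $I\oo I\oo\K$ and in $I\oo I\oo I$ are, respectively,
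\[
(cb)a-c(ba),\qquad \db{a,cb}-\db{a,c}b-c\db{a,b},
\]
and the Jacobiator of $\db{-,-}$. The other components follow from these by the symmetry $\Jac(a,b,c)=\tau\Jac(b,c,a)$.
\end{proof}

\section{Solutions in all arities and Hamiltonian double Poisson algebras}\label{proofs}

We apply Lemma~\ref{key} to the whole augmentation ideal of $\hT(A)$. This ideal acquires a second multiplication, and the original one turns out to be $x\cdot y=xty$.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{From a structure to a thickening.} Let $\fb{-,-}$ be the bracket of Proposition~\ref{tensor}. Put
\[
B=\prod_{p\geq1}A^{\oo p},\qquad J_k=\prod_{p\geq k+1}A^{\oo p},
\]
so that $\hT(A)=\K1\oplus B$. By \eqref{linear} and the Leibniz rule, the bracket of two words of lengths $p,q\geq1$ has total length at least $p+q-1$. In particular it has no component in $\K\oo\K$. By antisymmetry it has the form \eqref{split}, for a unique product and a unique bracket $\db{-,-}$ on $B$. Lemma~\ref{key} shows that $B$ is a double Poisson algebra. The estimate on lengths gives $J_pJ_q\subset J_{p+q}$ and condition (b) of Definition~\ref{thick}. By \eqref{linear}, $B/J_1$ is the algebra $A$.

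Take the components of $\fb{x,y\cdot z}=y\cdot\fb{x,z}+\fb{x,y}\cdot z$ in $B\oo\K$, in $\K\oo B$ and in $B\widehat\oo B$. For $x,y,z\in B$ we obtain
\begin{gather}
(y\cdot z)x=y\cdot(zx),\qquad x(y\cdot z)=(xy)\cdot z,\label{L1}\\
\db{x,y\cdot z}=y\cdot\db{x,z}+\db{x,y}\cdot z+yx\oo z-y\oo xz.\label{L2}
\end{gather}

We claim that $B$ has a unit. Let $u\in A^{\oo1}\subset B$ be the unit of $A$. By \eqref{L1}, left and right multiplication by $u$ induce the identity on each $J_k/J_{k+1}$. Since $B$ is complete, both are bijective. Choose $e$ with $ue=u$. Then $u(ex)=ux$, so $ex=x$ for all $x$. In the same way there is a right unit, and it must equal $e$.

Put $t=e\cdot e\in J_1$. By \eqref{L1},
\[
ytz=\bigl((ye)\cdot e\bigr)z=y\cdot(ez)=y\cdot z .
\]
So $a_0ta_1\cdots ta_k=a_0\cdot\ldots\cdot a_k$ for $a_i\in A^{\oo1}$, which proves condition (a). A double bracket vanishes on the unit, so \eqref{L2} with $y=z=e$ reads $\db{x,t}=x\oo e-e\oo x$. This is condition (c). Let $\sigma$ be the inclusion of $A^{\oo1}$. Then \eqref{sigma} is the identity map, and \eqref{formulas} is \eqref{split} evaluated on generators.

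\smallskip
\emph{From a thickening to a structure.} Let $(B,\sigma)$ be given. Adjoin to $B$ a new element $1$, and make $\K1\oplus B$ an algebra with unit $1$ and product $y\cdot z=ytz$ on $B$. By \eqref{sigma}, $\sigma$ identifies this algebra with $\hT(A)$. Define $\fb{-,-}$ by \eqref{split}. It is continuous and antisymmetric, and it satisfies the Jacobi identity by Lemma~\ref{key}. Its Leibniz rule is equivalent to \eqref{L1} and \eqref{L2}. The equations \eqref{L1} follow from associativity, and \eqref{L2} follows from
\[
\db{x,ytz}=yt\db{x,z}+\db{x,y}tz+y\db{x,t}z,\qquad y\db{x,t}z=yx\oo z-y\oo xz .
\]
Since $\sigma(a)\sigma(b)\equiv\sigma(ab)$ modulo $J_1$, the bracket has the form \eqref{linear}. So it defines a pre-Calabi-Yau structure.

The two constructions are mutually inverse. Indeed, \eqref{split} determines the product and bracket of $B$ and is determined by them, while $t=e\cdot e$ and $y\cdot z=ytz$ determine each other. This proves (1).

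\smallskip
\emph{Gauge transformations.} Let $(B,\sigma)$ and $(B',\sigma')$ correspond to $m$ and $m'$. An isomorphism of thickenings $B\to B'$ extends to a map $\K1\oplus B\to\K1\oplus B'$ which preserves the dot product and $\fb{-,-}$. Under $\sigma$ and $\sigma'$ it becomes an automorphism of $\hT(A)$ which induces the identity on the associated graded algebra. So it is a gauge transformation from $m$ to $m'$.

Conversely, a gauge transformation preserves the decomposition $\K1\oplus B$, and hence the components of \eqref{split}. So it preserves the product and the bracket of $B$. It then preserves the unit $e$ and the element $t=e\cdot e$. It also preserves the filtration and induces the identity on $A$. Since every thickening has a linear section, this proves (2).

\smallskip
\emph{Structures of type B.} A structure is of type B when $P_{10}$, $P_{01}$ and $P_{11}$ are its only nonzero components. By \eqref{formulas} and the injectivity of \eqref{sigma}, this holds exactly when $\sigma$ is multiplicative and $\db{\sigma A,\sigma A}\subset\sigma A\oo\sigma A$. Together with (2), this proves (3).
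\end{proof}

The bijection of \cite{IKV} is contained in this argument. If $m$ is of type B, then $\sigma$ identifies $(A,\beta)$ with a double Poisson subalgebra of $B$, and $B$ is the completion of $A*\K[t]$. Conversely, every double Poisson bracket on $A$ gives a structure of type B, by Lemma~\ref{key} applied to $\K1\oplus A\subset\hT(A)$.

For a general structure put
\[
\alpha(a,b)=P_{20}(b,a)\in A\oo A .
\]
This is the component of $m_3$ called type A in \cite{IKV}. By \eqref{formulas}, it is the Hochschild cocycle of the square-zero extension
\begin{equation}\label{ext}
0\to A\oo A\to B/J_2\to A\to0 .
\end{equation}
The component $P_{21}$ is part of $m_4$. These two components measure exactly the failure of the axioms for $\beta$.

\begin{corollary}\label{defect}
Write $\alpha(b,c)=r\oo s$ and $P_{21}(b,c)=(u\oo v)\oo w$, and put $\Gamma(a,b,c)=ua\oo v\oo w-u\oo av\oo w$. Then
\begin{align*}
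\beta(a,bc)-b\beta(a,c)-\beta(a,b)c&=r\oo as-ra\oo s,\\
\Jac_\beta(a,b,c)&=-\Gamma(a,b,c)-\tau\Gamma(b,c,a)-\tau^2\Gamma(c,a,b).
\end{align*}
So $\beta$ is a double Poisson bracket if and only if both right sides vanish identically.
\end{corollary}

\begin{proof}
Reduce modulo $J_1$ in each tensor factor. Then $\db{\sigma a,J_2}$ becomes zero, and $\db{\sigma a,\sigma(r)t\sigma(s)}$ becomes $ra\oo s-r\oo as$. Substitute \eqref{formulas} into the Leibniz rule for $\db{\sigma a,\sigma(b)\sigma(c)}$ and into the Jacobi identity for $\sigma a,\sigma b,\sigma c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $R=M_2(\K)$, with product denoted by $*$ and unit denoted by $t$. By Lemma~\ref{key}, the formula
\[
\db{v,u}=(u*v)\oo1-1\oo(v*u)\qquad(u,v\in R)
\]
defines a double Poisson bracket on the tensor algebra $T(R)$. The element $t$ is a moment map and is one of the free generators. So the $(t)$-adic completion $B$ is a Hamiltonian thickening of $A=T(R/\K t)\cong\K\langle x,y,z\rangle$. A complement to $\K t$ in $R$ gives a multiplicative section. For this section, the brackets $\db{\sigma a,\sigma b}$ have degree at most one in $t$. So the corresponding structure is $m_2+m_3+m_4$.

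By Theorem~\ref{main}, the gauge equivalent structures come from the other linear sections $\sigma$ of $B$. Suppose that $\beta$ is double Poisson for one of them. By Corollary~\ref{defect}, every value $r\oo s$ of $\alpha$ satisfies $ra\oo s=r\oo as$ for all $a$. Take $a=x$ and compare the highest degrees in the first tensor factor. This gives $\alpha=0$, so $\sigma$ is multiplicative modulo $J_2$.

Let $\varepsilon:B\to\K$ and $\lambda:B\to R$ be the constant and linear terms. The map $\varepsilon$ factors through $A$, and $\lambda(J_1)=\K t$, $\lambda(J_2)=0$. Therefore
\[
\lambda\sigma(ab)=\varepsilon(a)\lambda\sigma(b)+\lambda\sigma(a)\varepsilon(b).
\]
So $\lambda\sigma$ factors through the linear term $A\to R/\K t$, and $S=\lambda\sigma(A)$ is a complement to $\K t$ in $R$. For $u,v\in S$ write
\[
u*v=u\diamond v+\omega(u,v)t,\qquad u\diamond v\in S,\quad\omega(u,v)\in\K .
\]

The bracket of $B$ has no constant term, and $(\lambda\oo\varepsilon)\db{\sigma b,\sigma a}=\lambda\sigma(a)*\lambda\sigma(b)$. Reduce modulo $t$ and identify $S$ with $R/\K t$. We find that $\beta$ has no constant term, and that its linear part on generators is $(v,u)\mapsto(u\diamond v)\oo1-1\oo(v\diamond u)$. The lowest degree part of the Jacobi identity for $\beta$, together with Lemma~\ref{key}, shows that $\diamond$ is associative.

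Now project $(u*v)*w=u*(v*w)$ to $S$. We get $\omega(u,v)w=\omega(v,w)u$ for all $u,v,w\in S$. Taking $w$ linearly independent of $u$ gives $\omega=0$. So $S$ is closed under multiplication. Since $R=S\oplus\K t$, it is a two-sided ideal of codimension one in $M_2(\K)$, which is impossible.
\end{proof}

\noindent{\bf Remark.} Different double Poisson brackets on $A$ can be gauge equivalent. Take $A=\K[x]$ with $\db{x,x}=x\oo1-1\oo x$. In its thickening, $y=x-t$ satisfies $\db{y,y}=-(y\oo1-1\oo y)$. So the section $x\mapsto y$ gives the opposite bracket.

\medskip
\noindent{\bf Remark.} A structure on an algebra without unit extends to the algebra $\K e\oplus A$ with a unit $e$ adjoined, so it too has a Hamiltonian thickening. Put $\fb{e,x}=x\oo1-1\oo x$ for all $x$. If $\fb{b,c}=u\oo v$, the three terms of $\Jac(e,b,c)$ are $u\oo1\oo v-1\oo u\oo v$, $1\oo u\oo v$ and $-u\oo1\oo v$, and they cancel.

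\section{Nondegenerate structures and symplectic thickenings}\label{CY}

An algebra $A$ is \emph{homologically smooth} if it is a perfect module over $A^e=A\oo A^{op}$. The cochain with two outputs of a pre-Calabi-Yau structure defines a morphism $A\to\mathrm{RHom}_{A^e}(A,A\oo A)[2]$, and the structure is called nondegenerate if $A$ is homologically smooth and this morphism is an isomorphism \cite{KTV1,KTV2}. The morphism sends $1$ to $\pm[\alpha]$. So in our situation \emph{nondegenerate} means that $A$ is homologically smooth, that $HH^i(A,A\oo A)=0$ for $i\neq2$, and that
\begin{equation}\label{nd}
A\to HH^2(A,A\oo A),\qquad a\mapsto a\star[\alpha],
\end{equation}
is bijective.

Let $B$ be a thickening, and put $B_k=B/J_k$. A continuous derivation from $B$ to a discrete $B_k$-bimodule vanishes on $J_{2k}$. So these derivations are represented by the bimodule
\[
M_k=B_k\oo_{B_{2k}}\Omega^1_{B_{2k}}\oo_{B_{2k}}B_k .
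\]
Let $M_k^\vee$ be the space of continuous derivations $B\to B_k\oo B_k$, with the inner bimodule structure. The bracket gives a bimodule map
\[
\theta_k:M_k\to M_k^\vee,\qquad db\mapsto\db{b,-}.
\]

\begin{definition}
The thickening $B$ is \emph{symplectic} if, for every $k\geq1$, the bimodule $M_k$ is finitely generated and projective, and $\theta_k$ is bijective.
\end{definition}

This is the Poisson form, for complete algebras, of the smooth bisymplectic algebras of \cite{CBEG}.

\begin{theorem}\label{nondeg}
A pre-Calabi-Yau structure on a unital algebra is nondegenerate if and only if its Hamiltonian thickening is symplectic.
\end{theorem}

\begin{proof}
Put $M=M_1$. The conormal sequence $0\to J_1/J_2\to M\to\Omega^1_A\to0$ of \eqref{ext} is exact \cite[Section 2]{CQ}. It gives an exact sequence
\[
0\to A\oo A\xrightarrow{\ i\ }M\xrightarrow{\ p\ }A\oo A\to A\to0,
\]
with $i(1\oo1)=dt$ and $p(db)=b\oo1-1\oo b$. Its Yoneda class is $\pm[\alpha]$. Consider the diagram
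\begin{equation}\label{diagram}
\begin{array}{ccccc}
A\oo A&\xrightarrow{\ i\ }&M&\xrightarrow{\ p\ }&A\oo A\\[2pt]
\downarrow&&\phantom{\scriptstyle\theta_1}\downarrow{\scriptstyle\theta_1}&&\downarrow\\
A\oo A&\xrightarrow{\ p^\vee\ }&M^\vee&\xrightarrow{\ i^\vee\ }&A\oo A
\end{array}
\end{equation}
The lower row is the dual of the upper row, and carries the inner bimodule structures. The left vertical map is the flip, and the right one is minus the flip. The left square commutes because $\db{t,x}=x\oo1-1\oo x$. The right square commutes because $\db{b,t}=b\oo1-1\oo b$. If $M$ is projective, the lower row computes $HH^*(A,A\oo A)$, and the induced map on the right-hand cokernels is \eqref{nd} up to sign.

If $B$ is symplectic, the upper row is a resolution of $A$ by finitely generated projective bimodules, and \eqref{diagram} is an isomorphism of complexes. So the structure is nondegenerate.

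Conversely, suppose that the structure is nondegenerate. Then for every $A$-bimodule $N$ we have $HH^2(A,N)=HH^2(A,A\oo A)\oo_{A^e}N$, and $[\alpha]$ generates the first factor. Hence
\begin{equation}\label{push}
\text{every square-zero extension of $A$ is a pushout of \eqref{ext}.}
\end{equation}
We deduce that the continuous cohomology $H^2_c(B,N)=\varinjlim_r HH^2(B_r,N)$ vanishes.

Let $E=B\oplus N$ be the extension defined by a cocycle which factors through $B_r$. Put $s(a)=(\sigma(a),0)$ and $\tilde t=(t,0)$. Define a linear map $\psi:J_1\to E$ by
\[
\psi\bigl(\sigma(a_0)t\cdots t\sigma(a_k)\bigr)=s(a_0)\tilde t\cdots\tilde t\,s(a_k),\qquad k\geq1.
\]
For $k>r$ the $N$-component of the right side is zero. So, by \eqref{sigma}, $\psi$ is a well defined continuous lift of $J_1$, and $E=s(A)\oplus\psi(J_1)\oplus N$.

The subspace $\psi(J_1)$ is an ideal. To multiply a monomial on the right by $x\in E$, decompose $s(a_k)x$ along this direct sum and use $\tilde tN=0$; the result is a sum of monomials. The left side is treated in the same way. Thus $E$ is the pullback to $B$ of the square-zero extension $E/\psi(J_1)$ of $A$. By \eqref{push}, this extension receives a homomorphism from $B/J_2$ over $A$. So $E\to B$ has a continuous multiplicative section, and $H^2_c(B,N)=0$.

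Every $B_k$-bimodule has a finite filtration whose quotients are $A$-bimodules. So $H^2_c(B,-)$ vanishes on $B_k$-bimodules too. It follows that continuous derivations lift along surjections of $B_k$-bimodules, that is, $M_k$ is projective.

Since $A$ is homologically smooth, $\Omega^1_A$ is finitely generated, and hence so is $M$. Both rows of \eqref{diagram} are now exact except at the right end, and the map on cokernels is bijective. By the five lemma, $\theta_1$ is bijective. Finally, the kernel of $B_k^e\to A^e$ is nilpotent, and $M_k$ reduces to $M$ modulo this kernel. By Nakayama's lemma, $M_k$ is finitely generated. So $\theta_k$ is a map of finitely generated projective modules which reduces to $\theta_1$, and it is bijective.
\end{proof}

Recall that $A$ is \emph{2-Calabi-Yau} if it is homologically smooth and $\mathrm{RHom}_{A^e}(A,A\oo A)\cong A[-2]$ as bimodules.

\begin{corollary}\label{2CY}
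In characteristic zero, a unital algebra is 2-Calabi-Yau if and only if it is the reduction of a symplectic Hamiltonian thickening.
\end{corollary}

\begin{proof}
Such a reduction is 2-Calabi-Yau by Theorems~\ref{main} and~\ref{nondeg}. Conversely, let $A$ be 2-Calabi-Yau. The duality isomorphism gives a nondegenerate class in $HH_2(A)$. Since $HH_i(A)=0$ for $i>2$, this class lifts to negative cyclic homology. By \cite{KTV2} (see also \cite{Pr}), a nondegenerate negative cyclic class of degree $d$ on a homologically smooth algebra gives a nondegenerate $d$-pre-Calabi-Yau structure on it. Apply Theorems~\ref{main} and~\ref{nondeg}.
\end{proof}

Presentations of this kind go back to \cite{CBEG}. Ginzburg \cite{Gi} states one for the 2-Calabi-Yau algebras he calls friendly, and Van den Bergh \cite{VdB2} treats pseudo-compact algebras. Corollary~\ref{2CY} needs no additional hypothesis on $A$, at the price of completing $B$. For a nondegenerate structure on $A\neq0$ we have $[\alpha]\neq0$. So its thickening does not split even as an algebra, and the structure is never gauge equivalent to one of type B.

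\section{Differential graded algebras in arbitrary dimension}\label{graded}

In this section $\K$ has characteristic zero and $d$ is any integer. Gradings are cohomological, and signs follow the Koszul rule.

Let $R$ be a graded algebra. For $n\geq1$, an \emph{$n$-bracket} is a map $R[3-d]^{\oo n}\to R^{\oo n}$ which is invariant under simultaneous cyclic rotation of inputs and outputs, and is a derivation in its last argument for the outer bimodule structure. A \emph{$0$-bracket} is an element of $R/[R,R]$. Brackets form a graded Lie algebra, in which $l$ has degree $|l|+d-3$ \cite[Section 2]{Pr}. The Lie bracket is the commutator of the operation which substitutes an output of one bracket into an input of the other. For a $0$-bracket, one substitutes a representative and multiplies the two adjacent outputs. A solution $l=\sum_{n\geq0}l_n$ of $[l,l]=0$ of degree one is a \emph{curved double $P_\infty$-structure}. For $l_0=0$ and $d=2$ this notion is due to Schedler \cite{Sc}.

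Let $(A,\partial)$ be a unital dg algebra, and put $V=A[d-2]$. A bracket on $T(V)$ is determined by its values on generators. The part in which these values contain $k\geq1$ letters in total is a cyclically invariant cochain with $k$ outputs, whose inputs are distributed among the $k$ gaps between consecutive outputs. Here cyclic words are identified with invariant tensors by the norm map. By the Leibniz rule, substitution of brackets becomes gluing of one output to one input. So, as in Proposition~\ref{tensor}, we obtain the spaces $\g_k$ of higher cyclic Hochschild cochains with their necklace bracket \cite{KTV1,Ye}. The dg algebra structure is an element $m^{(1)}\in\g_1$. The \emph{$d$-pre-Calabi-Yau structures} on $A$ are the Maurer-Cartan elements of
\[
\g=\Bigl(\prod_{k\geq2}\g_k,\ [m^{(1)},-]\Bigr).
\]

Now put $R=A*\K[t]$ with $|t|=2-d$, and let $\widehat R$ be its $(t)$-adic completion.

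\begin{definition}
A \emph{Hamiltonian $P_\infty$-structure} on $\widehat R$ is a continuous curved double $P_\infty$-structure $l$ such that
\begin{enumerate}
\item[(a)] $l_2$ corresponds to a double bracket of degree $d-2$ with $\db{t,x}=x\oo1-1\oo x$;
\item[(b)] for $n\neq0,2$, the bracket $l_n$ vanishes when one of its arguments is $t$;
\item[(c)] $l_1$ induces $\partial$ on $A$, and $l_0$ has order at least two in $t$.
\end{enumerate}
\end{definition}

Say that an $n$-bracket on $R$ has \emph{weight} $k$ if it raises the total degree in $t$ by $k-n$. Let $\h_k$ be the space of brackets of weight $k$ which vanish when an argument is $t$; this condition is empty for $n=0$. Then $[\h_j,\h_k]\subset\h_{j+k-1}$.

Let $\kappa$ be the 2-bracket which vanishes on $A\times A$ and satisfies (a). Extend $\partial$ by $\partial t=0$, and put $\pi_0=\partial+\kappa$. The Hamiltonian $P_\infty$-structures are exactly the solutions $\pi_0+\pi$ of the Maurer-Cartan equation with $\pi\in\h:=\prod_{k\geq2}\h_k$.

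We call $A$ \emph{semi-free} if $A=T(U)$ as a graded algebra, where $U$ has an exhaustive filtration $0=U_0\subset U_1\subset\cdots$ with $\partial U_i\subset T(U_{i-1})$. Every unital dg algebra has a semi-free resolution, and such resolutions are the setting of \cite{Ye,Pr}.

\begin{theorem}\label{dg}
For every unital dg algebra $A$ and every $d$, the pair $(\h,[\pi_0,-])$ is a dg Lie algebra. Restriction to the subalgebra $\K\oplus Rt=T(At)\cong T(V)$ is an injective morphism $\h\to\g$. If $A$ is semi-free, it induces a homotopy equivalence of Maurer-Cartan spaces.

In particular, for semi-free $A$, gauge classes of $d$-pre-Calabi-Yau structures on $A$ are in one-to-one correspondence with gauge classes of Hamiltonian $P_\infty$-structures on $\widehat R$.
\end{theorem}

\begin{proof}
Put $F=\K\oplus Rt$, and consider the brackets of positive weight which preserve $F$. For $n=0$ we take all classes of positive degree in $t$; in degree $k$ these form the space of cyclic words of length $k$ in $V$, both for $R$ and for $F$. The Lie bracket is built from substitution and multiplication. So these brackets form a Lie subalgebra, and the restriction $\rho$ to $F$ is a homomorphism which sends weight $k$ to $\g_k$.

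The map $\rho$ is injective. Indeed, let $D$ be a derivation which vanishes on $Rt$. Then $D(t)=0$, so $D(x)t=D(xt)=0$ for all $x\in R$. Right multiplication by $t$ is injective, so $D=0$. Apply this to each argument of an $n$-bracket in turn.

The element $\pi_0$ preserves $F$, since the Leibniz rule gives
\[
\partial(at)=(\partial a)t,\qquad \kappa(at,bt)=(-1)^{|a||b|}\,bat\oo1-1\oo abt\qquad(a,b\in A).
\]
These formulas also show that $\rho(\pi_0)=m^{(1)}$. By injectivity, $[\pi_0,\pi_0]=0$.

An $n$-bracket $l\in\h_k$ also preserves $F$. Up to the Koszul sign, $l(a_1t,\dots,a_nt)$ is obtained from $l(a_1,\dots,a_n)$ by multiplying each output on the right by $t$. The values of $l$ on $A$ can be any cyclically invariant map to $R^{\oo n}$ of degree $k-n$ in $t$ which is a derivation in each argument. Therefore $\rho(\h_k)$ consists of the cochains in $\g_k$ which have at most one input in each gap and satisfy the Leibniz rule in each input.

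We identify this subspace as in \cite{IK,Ye}. Let $\mathcal B$ be the bar resolution of $A$, and let $\mathcal S=[\Omega^1_A\to A\oo A]$ be its two-term quotient. Up to a shift,
\[
\g_k=\Hom_{(A^e)^{\oo k}}\bigl(\mathcal B^{\oo k},A^{\oo k}\bigr)^{\Z/k},
\]
where the $i$-th copy of $A^e$ acts on the two outputs next to the $i$-th gap. A cochain factors through $\mathcal S$ in a given gap exactly when it has at most one input in that gap and is a derivation in that input. Hence
\[
\rho(\h_k)=\Hom_{(A^e)^{\oo k}}\bigl(\mathcal S^{\oo k},A^{\oo k}\bigr)^{\Z/k}.
\]
This is a subcomplex for $[m^{(1)},-]$. By injectivity of $\rho$, we get $[\pi_0,\h_k]\subset\h_k$. This proves the first two assertions.

If $A=T(U)$ is semi-free, then $\Omega^1_A=A\oo U\oo A$ is a semi-free bimodule. So $\mathcal B\to\mathcal S$ is a quasi-isomorphism of semi-free bimodules, and hence a homotopy equivalence. Its $k$-th tensor power is a homotopy equivalence as well. Taking $\Z/k$-invariants is exact, so $\rho:\h_k\to\g_k$ is a quasi-isomorphism for every $k$.

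Filter $\h$ and $\g$ by $k-1$. By \cite[Theorem 1.1]{DR}, a morphism of complete filtered dg Lie algebras which is a quasi-isomorphism on every term of the filtration induces a homotopy equivalence of Maurer-Cartan spaces. This completes the proof.
\end{proof}

\noindent{\bf Remark.} If $d\geq2$ and $A$ lies in non-positive degrees, there is no curvature. Indeed, $l_0$ must have degree $4-d$, while a word with at least two letters $t$ has degree at most $4-2d$.

\section{Hamiltonian reduction on representation spaces}\label{rep}

We return to an ungraded unital algebra $A$, over a field of characteristic zero. Poisson structures on its moduli of representations were obtained from pre-Calabi-Yau structures in \cite{IKV2,Ye}. Theorem~\ref{main} realizes them, for every $A$ and every structure, as ordinary Hamiltonian reductions.

\begin{corollary}
Let $B$ be the thickening of a pre-Calabi-Yau structure on $A$. Then $\mathcal O=\varprojlim_k\K[\Rep_nB_k]$ has a $GL_n$-invariant Poisson bracket with moment map $(t_{ij})$, whose zero fibre is $\Rep_nA$. The reduced Poisson bracket on $\K[\Rep_nA]^{GL_n}$ depends only on the gauge class of the structure. It satisfies
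\[
\{\tr a,\tr b\}=\tr(uv),\qquad\text{where }\beta(a,b)=u\oo v .
\]
\end{corollary}

\begin{proof}
We use Van den Bergh's formula $\{x_{ij},y_{rs}\}=u_{rj}v_{is}$, where $\db{x,y}=u\oo v$ \cite{VdB}. By Definition~\ref{thick}(b), it defines compatible biderivations from $\K[\Rep_nB_{2k}]$ to $\K[\Rep_nB_k]$. Their limit is an invariant bracket on $\mathcal O$, and the double Jacobi identity gives its Jacobi identity as in \cite{VdB}. By Definition~\ref{thick}(c),
\[
\{t_{ij},x_{rs}\}=x_{rj}\delta_{is}-\delta_{rj}x_{is},
\]
which is the infinitesimal action of $GL_n$.

The kernel $\mathfrak a$ of $\mathcal O\to\K[\Rep_nA]$ is the closed ideal generated by the $t_{ij}$, and $\{\mathfrak a,\mathfrak a\}\subset\mathfrak a$. An element $f\in\mathcal O$ satisfies $\{f,\mathfrak a\}\subset\mathfrak a$ exactly when its image is invariant. Such elements form a Poisson subalgebra in which $\mathfrak a$ is a Poisson ideal, and the quotient is $\K[\Rep_nA]^{GL_n}$. The construction does not involve $\sigma$, so it depends only on the gauge class. The formula for traces follows by reducing \eqref{formulas} modulo $t$.
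\end{proof}

\end{document}
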